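\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Online Embedding of Two Crossing Paths by Three Shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-path game of Licht, Newman and Rabinovich. An adaptive
adversary exposes points of two disjoint paths, and these must be embedded
online into a square in which the prescribed endpoints force the paths to
cross. Their theorem gives distortion $O(q^2)$ for a known number $q$ of
points, and $O(n^2\log^{2+\epsilon}n)$ at every step $n$ otherwise.

We give a short proof of both bounds in which no curves are routed and no
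intersections are checked. At every step, the embedding is the restriction of
a homeomorphism of the plane: a fixed product of three shears, conjugated by
a stretch of the horizontal axis. The distortion is read off the slopes of
the stretch.
\end{abstract}

\section{Introduction}\label{sec:intro}

Classical embedding theorems, such as those of Johnson and
Lindenstrauss~\cite{JL} and Bourgain~\cite{Bou}, deal with a metric space that
is given in full. In the online setting of Indyk, Magen, Sidiropoulos and
Zouzias~\cite{IMSZ}, each point must be placed for good before the next one is
seen. Against an adaptive adversary this can be expensive. Newman and
Rabinovich~\cite{NR} showed that the worst-case distortion of online embedding
into the line is exponential in the number of points.

In the plane, the adversary has a natural line of attack: force two paths to
cross, and locate the crossing by binary search. Licht, Newman and
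Rabinovich~\cite{LNR} isolated this situation as the {\em two-path game}, and
proved that the attack fails: quadratic distortion suffices. This result,
Theorem~1 of~\cite{LNR}, underlies all their embeddings of solid graphs, and it
is the subject of the present paper.

Their proof cuts the paths into segments, one of which is {\em active}. When
the active segment is queried, it is routed around the previous detour and
through an unused segment of the other path, which becomes active in turn. One
must then see that each new polygonal detour keeps away from everything drawn
before it. When the number of points is unknown, the routing has to be adapted
to a non-uniform grid.

Related constructions appear in lower bounds for finding a crossing of two
curves, a search problem introduced by Adler, Daskalakis and
Demaine~\cite{ADD}. Hollender, Maystre and Risse~\cite{HMR} keep the curves on
two horizontal rows, except for detours that follow a hidden path. Mackenzie
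and Suzuki~\cite[Section~4.2]{MS} adapt this routing. These works also specify
the detours waypoint by waypoint. Their concern is where the two curves meet,
rather than distortion.

Our proof replaces the routing by the formula
\[
  \Phi=H\circ F\circ H^{-1}.
\]
Here $F$ is a fixed bi-Lipschitz map of the plane that exchanges the lines
$y=1$ and $y=-1$ over a periodic family of intervals, called {\em windows}. The
map $H$ changes only the horizontal coordinate, and it is the only thing chosen
online. Exchanging the two lines commutes with any horizontal stretch. Hence a
point that lies over a window does not move when $H$ is revised, provided it
still lies over a window afterwards. Moreover, $\Phi^{-1}$ has the same form as
$\Phi$, so a single estimate bounds both the expansion and the contraction, for
all pairs of points and for equal or unequal segments.

We keep two ideas from~\cite{LNR}: passing the active role to the first unused
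segment, and using a summable sequence of lengths when the number of points is
unknown. Two parallel default rows were used in~\cite{HMR,MS}. Composing three
shears is a familiar device from image rotation~\cite{Pae}. Our contribution is
to obtain all the detours from one such product by conjugation, which makes
their separation automatic.

\section{Notations and Preliminaries}\label{sec:notation}

\noindent{\bf Distortion:}
The {\em expansion} of an injective map between metric spaces is its Lipschitz
constant. Its {\em contraction} is the Lipschitz constant of its inverse, and
its {\em distortion} is the product of the two. A map is {\em $L$-bi-Lipschitz}
if its expansion and contraction are both at most $L$. Subsets of $\R^2$ carry
the Euclidean metric.

\medskip
\noindent{\bf Solid graph metrics:}
For a finite connected graph $G$ with positive edge lengths, $X_G$ denotes the
space obtained by replacing each edge by an interval of that length, with the
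shortest-path metric.

\medskip
\noindent{\bf The 2-Paths game:}
The input space consists of $P_a=[0,1]\times\{a\}$ and $P_b=[0,1]\times\{b\}$.
Each path has its usual metric, and points on different paths are at
distance~$1$. The board is $S=[-\frac12,\frac12]^2$, and the endpoints are
placed in advance:
\[
 (0,a)\mapsto(-\tfrac12,0),\quad (1,a)\mapsto(\tfrac12,0),\quad
 (0,b)\mapsto(0,-\tfrac12),\quad (1,b)\mapsto(0,\tfrac12).
\]
At each step the adversary, who sees all previous moves, exposes a point of
$P_a\cup P_b$, and the embedder irrevocably places it in $S$. Distortion is
measured on the exposed points together with the four endpoints.

\section{Our Results}\label{sec:results}

\noindent{\bf The 2-Paths game:}
We give a self-contained proof of the following.

\begin{theorem}[{\cite[Theorem 1]{LNR}}]\label{thm:main}
The 2-paths game admits deterministic online embedders with the following
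guarantees.
\begin{enumerate}
\item If the number $q$ of points is known, the embedding is
$O(q)$-bi-Lipschitz. In particular, its distortion is $O(q^2)$.
\item If it is not known, then for any fixed $\epsilon>0$ the embedding is
$O(n\log^{1+\epsilon/2}n)$-bi-Lipschitz after every step $n\ge2$. In
particular, its distortion is $O(n^2\log^{2+\epsilon}n)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Solid graph metrics:}
As in~\cite{LNR}, the game can be played at each crossing in a drawing of a
graph, for instance of $K_5$.

\begin{corollary}\label{cor:graph}
For every fixed $G$, points of $X_G$ can be embedded online into $\R^2$ with
the bounds of Theorem~\ref{thm:main}, where the constants depend on $G$.
\end{corollary}

We do not revisit the explicit dependence on $G$ obtained in~\cite{LNR}, or the
separate results of that paper on tree metrics.

\section{Proofs}\label{sec:proofs}

\subsection{The 2-Paths game}\label{sec:game}

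We begin by choosing convenient coordinates. Identify $(s,a)$ with $(7s-6,1)$
and $(s,b)$ with $(7s-6,-1)$, which multiplies every distance by a factor
between $2$ and $8$. We will embed
\[
 X=[-6,1]\times\{1,-1\}\qquad\text{into}\qquad Q=[-10,1]\times[-3,3],
\]
with the endpoints placed by
\begin{equation}\label{eq:ends}
 (-6,c)\mapsto(4c-6,\,3c),\qquad (1,c)\mapsto(1,-c)\qquad (c=\pm1).
\end{equation}
This suffices. On both $\partial Q$ and $\partial S$, the clockwise order of the
prescribed points is: start of $P_a$, end of $P_b$, end of $P_a$, start of
$P_b$. Take a piecewise linear homeomorphism $\partial Q\to\partial S$ matching
them, send center to center, and extend linearly along rays from the center.
The resulting homeomorphism $Q\to S$ is affine on each of finitely many
triangles, and both boards are convex, so it is $O(1)$-bi-Lipschitz.

\medskip
\noindent{\bf The three shears.}
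Let $w:\R\to[-2,2]$ be the function of period $4$ that is linear between
consecutive integers and has $w(0)=w(1)=-2$ and $w(2)=w(3)=2$. Define
\[
 A(x,y)=(x+y,\;y),\qquad B(x,y)=(x,\;y+w(x)),\qquad F=A\circ B\circ A .
\]
The inverses of $A$ and $B$ are obtained by changing the plus sign to a minus.
Thus $A$ is $2$-bi-Lipschitz and, since $w$ is $4$-Lipschitz, $B$ is
$5$-bi-Lipschitz. So $F$ is a $20$-bi-Lipschitz bijection of $\R^2$. For
$c=\pm1$,
\begin{equation}\label{eq:F}
 F(u,c)=\bigl(u+2c+w(u+c),\;c+w(u+c)\bigr)\ \in\ [u-4,u+4]\times[-3,3].
\end{equation}
The {\em windows} are the intervals $[4j-1,4j]$, $j\in\Z$. If $u$ is in a
window, then $w(u+c)=-2c$, and therefore $F(u,c)=(u,-c)$. See
Figure~\ref{fig:F}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.75,yscale=0.45]
\begin{scope}
\clip (-2.5,-3.5) rectangle (13.5,3.5);
\foreach \k in {0,4,8,12}{
  \fill[black!10] (\k-1,-3.5) rectangle (\k,3.5);
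}
\foreach \k in {-8,-4,0,4,8,12,16}{
  \draw[blue,thick] (\k-1,-1)--(\k,-1)--(\k+5,3)--(\k+6,3)--(\k+3,-1);
  \draw[red,thick,densely dashed]
     (\k-1,1)--(\k,1)--(\k-3,-3)--(\k-2,-3)--(\k+3,1);
}
\end{scope}
\foreach \k in {0,4,8,12}{\node[below] at (\k,-3.5) {\small $\k$};}
\foreach \y in {-3,-1,1,3}{\node[left] at (-2.5,\y) {\small $\y$};}
\end{tikzpicture}
\caption{The images under $F$ of the lines $y=1$ (solid) and $y=-1$ (dashed).
They never meet, yet over each window (shaded) the two lines have traded
places.}
\label{fig:F}
\end{figure}

\medskip
\noindent{\bf The stretch.}
Fix positive lengths $\ell_0\ge\ell_1\ge\cdots$ with sum at most $\frac12$, to
be chosen at the end. Starting at $0$, lay out in $[0,1]$ open intervals
$I_0,I_1,\ldots$, called {\em segments}, where $I_i$ has length $\ell_i$ and is
followed by a gap of length $\ell_i$.

\begin{definition}
A segment is {\em hit} if it contains the coordinate $t$ of an exposed point
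$(t,c)$. The {\em active} segment is the leftmost one that is not hit.
\end{definition}

A point hits at most one segment. Hence after $n$ steps the active segment is
among $I_0,\ldots,I_n$, and only these segments are needed up to that time.

Let $J_0=I_0,J_1,\ldots,J_m$ be the segments that have been active so far. They
are ordered from left to right, and $J_m$ is active now. This list determines
an increasing piecewise linear bijection $h:\R\to\R$, as follows:
\begin{itemize}
\item $h$ is the identity on $(-\infty,0]$;
\item for $0\le j\le m$, it maps $(4j,4j+3)$ linearly onto $J_j$, and is linear
on the window $[4j+3,4j+4]$;
\item $h(4m+4)=1$, and $h$ has slope $1$ from there on.
\end{itemize}
Put $H(x,y)=(h(x),y)$ and $\Phi=H\circ F\circ H^{-1}$. If $t\in[-1,1]$ lies in
no $J_j$, then $h^{-1}(t)$ is in a window. Consequently,
\begin{equation}\label{eq:swap}
 \Phi(t,c)=(t,-c)\qquad\text{for } t\in[-1,1]\setminus(J_0\cup\dots\cup J_m),
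 \quad c=\pm1 .
\end{equation}

\medskip
\noindent{\bf Algorithm}\\
When $p=(t,c)\in X$ is exposed:
\begin{enumerate}
\item If $t$ lies in the active segment, append the new active segment to the
list, and update $\Phi$.
\item Place $p$ at $\Phi(p)$.
\end{enumerate}

\begin{lemma}\label{lem:stable}
Let $p=(t,c)\in X$ with $t\notin J_m$. Then $\Phi(p)\in Q$. Moreover, appending
a segment $J_{m+1}$ with $t\notin J_{m+1}$ does not change $\Phi(p)$.
\end{lemma}

\begin{proof}
If $t\ge-1$ and $t$ lies in no $J_j$, both claims follow from~\eqref{eq:swap}.
Otherwise $t\in[-6,-1)$, or $t\in J_j$ for some $j<m$. In either case
$u=h^{-1}(t)$ lies in $[-6,4m-1]$. By~\eqref{eq:F}, $F(u,c)$ lies in
$[-10,4m+3]\times[-3,3]$, which $H$ maps into $Q$. This evaluation of $\Phi(p)$
uses $h$ only on $(-\infty,4m+3]$, where appending a segment does not change
it.
\end{proof}

\begin{lemma}\label{lem:lip}
After $n$ steps, $\Phi$ is $(60/\ell_n)$-bi-Lipschitz on $\R^2$.
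\end{lemma}

\begin{proof}
Each $J_j$ is among $I_0,\ldots,I_n$, so both $J_j$ and the gap after it have
length at least $\ell_n$. The image of the window $[4j+3,4j+4]$ contains this
gap and lies in $[0,1]$. Hence all slopes of $h$ are in $[\ell_n/3,1]$. Thus
$H$ is $1$-Lipschitz and $H^{-1}$ is $(3/\ell_n)$-Lipschitz, and both maps
$\Phi^{\pm1}=H\circ F^{\pm1}\circ H^{-1}$ are $(60/\ell_n)$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\Phi$ always satisfies~\eqref{eq:ends}. Indeed, $\Phi(1,c)=(1,-c)$
by~\eqref{eq:swap}, and $\Phi(-6,c)=F(-6,c)=(4c-6,3c)$ by~\eqref{eq:F}, since
$h$ is the identity on $(-\infty,0]$.

When a point is placed, it lies outside the updated active segment, so by
Lemma~\ref{lem:stable} it is placed in $Q$. When a segment is appended, every
previously placed point lies outside both the old and the new active segment,
so by the same lemma its image under $\Phi$ is unchanged. Therefore the
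embedding after $n$ steps is a restriction of the current $\Phi$. By
Lemma~\ref{lem:lip}, it is $O(1/\ell_n)$-bi-Lipschitz.

If $q$ is known, take $\ell_0=\dots=\ell_q=1/(2q+2)$. Otherwise take
\[
 \ell_i=\frac{\kappa}{(i+2)\log^{1+\epsilon/2}(i+2)}\qquad(i\ge0),
\]
where $\kappa=\kappa(\epsilon)>0$ makes this convergent series sum to
$\frac12$.
\end{proof}

One may ask what became of the forced crossing, since $\Phi$ is injective. Over
the active segment, the image of $P_a$ leaves the board and passes around the
end of $P_b$. No point there has been exposed. Once one is, the new stretch
pulls this part into the board, and the next active segment takes over.

\subsection{Applications to solid graph metrics}

Corollary~\ref{cor:graph} follows by the method of~\cite{LNR}: fix a drawing of
$G$, and run a separate game in a small square around each crossing. The
verification is in Appendix~\ref{app:graph}.

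\appendix

\section{Proof of Corollary~\ref{cor:graph}}\label{app:graph}

All constants here depend on $G$. Fix a polygonal drawing $f:X_G\to\R^2$, of
constant speed on each edge, that is injective except for finitely many
crossings of one horizontal piece with one vertical piece. Center small
disjoint closed axis-parallel squares $S_1,\ldots,S_r$ at the crossings, so
that a neighborhood of each square meets the drawing only in these two straight
pieces.

Each $Y_k=f^{-1}(S_k)$ consists of two disjoint short arcs, and is
$O(1)$-bi-Lipschitz equivalent to $P_a\cup P_b$. Embed its points into $S_k$ by
Theorem~\ref{thm:main}. Let $Y_0$ be the closure of the rest of $X_G$, and
embed it by $f$. The two rules agree at the endpoints of the arcs. On $Y_0$ the
map $f$ is injective and has finitely many linear pieces, so it is
$O(1)$-bi-Lipschitz there.

Let $L$ be $q$ or $n\log^{1+\epsilon/2}n$, according to the case. After $n$
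steps each game has received at most $n$ points, so distances within any one of
$Y_0,\ldots,Y_r$ are preserved up to a factor $O(L)$. For points in two
different squares, the distance is $\Theta(1)$ both before and after the
embedding.

It remains to consider $x\in Y_k$, $k\ge1$, and $y\in Y_0$. Fix a sufficiently
small constant $\rho>0$. If $y$ is at distance at least $\rho$ from $Y_k$, then
by compactness both distances are again $\Theta(1)$. Otherwise $f(y)$ lies on
the straight piece that leaves $S_k$ perpendicularly at $f(z)$, for one of the
four endpoints $z$ of $Y_k$. Then $z$ is the point of $Y_k$ nearest to $y$, and
$f(z)$ is the point of $S_k$ nearest to $f(y)$. Hence $d(z,y)\le d(x,y)$, and so
\[
 d(x,y)\ \le\ d(x,z)+d(z,y)\ \le\ 3\,d(x,y),
\]
whether $d$ denotes the distance in $X_G$ or the distance between images. Since
$x,z\in Y_k$ and $z,y\in Y_0$, both summands are preserved up to a factor
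$O(L)$, and therefore so is $d(x,y)$. Thus the embedding is
$O(L)$-bi-Lipschitz. \qed

\end{document}
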